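\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sep}{\mathcal{S}}

\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\title{\scshape A Short Proof of Rationality for Subclasses
of the Separable Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Atkinson, and Vatter showed that a class of separable permutations
has a rational generating function if it contains neither $\Av(231)$ nor any
symmetry of that class. We give a short, self-contained proof by induction on
the set of short patterns that a permutation contains. Each step of the
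induction solves two linear equations. The argument extends to all classes
with finitely many simple permutations.
\end{abstract}

\section{Introduction}\label{sec-intro}

The \emph{sum} $\sigma\oplus\tau$ of two permutations is formed by placing the
plot of $\tau$ above and to the right of the plot of $\sigma$. Placing it
below and to the right gives the \emph{skew sum} $\sigma\ominus\tau$. The
closure of $\{1\}$ under these operations is the set $\Sep$ of \emph{separable
permutations}, studied by Avis and Newborn~\cite{AN} and named by Bose, Buss,
and Lubiw~\cite{BBL}. All permutations in this paper are nonempty.

We call $\sigma$ a \emph{pattern} of $\pi$, and write $\sigma\le\pi$, if some
subsequence of $\pi$ is in the same relative order as $\sigma$. A \emph{class}
is a set of permutations that includes all patterns of its members. An example
is $\Av(\beta)=\{\pi:\beta\not\le\pi\}$. The \emph{generating function} of a
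set of permutations is the sum of $x^{|\pi|}$ over its members, where $|\pi|$
is the length of $\pi$. By our convention it has constant term zero.

Two elementary facts are used throughout.
\begin{itemize}
\item[(a)] The patterns of $\sigma\oplus\tau$ are the permutations $\alpha$,
$\beta$, and $\alpha\oplus\beta$ with $\alpha\le\sigma$ and $\beta\le\tau$,
and likewise for $\ominus$. In particular, $\Sep$ is a class.
\item[(b)] Each separable permutation other than $1$ is \emph{sum
decomposable} (a sum) or \emph{skew decomposable} (a skew sum). Comparing its
first and last entries shows that it is not both. A sum decomposable
permutation has exactly one expression $\sigma\oplus\tau$ with $\sigma$ sum
indecomposable, the one with $\sigma$ shortest, and likewise for $\ominus$.
\end{itemize}

The class $\Av(231)$ lies in $\Sep$, by a decomposition that goes back to
Knuth~\cite{Knuth}.

\begin{proposition}\label{prop-231}
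Every member of $\Av(231)$ other than $1$ has the form $1\ominus\alpha$ or
$\alpha\oplus\beta$ with $\alpha,\beta\in\Av(231)$.
\end{proposition}

\begin{proof}
If the greatest entry comes first, the permutation has the first form.
Otherwise, cutting just before the greatest entry gives the second form,
because avoiding $231$ forces the entries on its left to lie below those on
its right.
\end{proof}

The inverse, complement, and reverse of $\Av(231)$ are $\Av(312)$, $\Av(213)$,
and $\Av(132)$. These four classes are counted by the Catalan numbers, so
their generating function is not rational. Albert and Atkinson~\cite{AA}
showed that their proper subclasses do have rational generating functions.
Albert, Atkinson, and Vatter~\cite{AAV} then proved the theorem that concerns
us here: \emph{every subclass of $\Sep$ containing none of the four has a
rational generating function.}

The proof in~\cite{AAV} develops a theory of \emph{strongly rational} classes,
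those whose subclasses all have rational generating functions. It shows that
the sum indecomposable members of such a class have a rational generating
function, and then that inflating the separable skew-merged permutations by
such a class gives another one. A structural analysis using atomicity finally
places a minimal counterexample inside one of these inflations. Albert,
Ru\v{s}kuc, and Vatter~\cite{ARV} later generalised the inflation step to
geometric grid classes. We know of no other route to the theorem.

Our proof needs none of these steps. We sort permutations by their sets of
short patterns, which we call types. This gives a system of quadratic
equations, an instance of the method of query-complete sets due to Brignall,
Huczynska, and Vatter~\cite{BHV}. The new point is that if the types are taken
in order of size, then the hypothesis of the theorem makes the equations
linear at every stage. Two further ideas come from~\cite{AAV}. That paper
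applies query-complete sets to its inflations and solves the resulting linear
system as we solve ours. It also uses Proposition~\ref{prop-231} to exclude
sum closed counterexamples, and our Proposition~\ref{prop-key} is a finite
counterpart of that observation. Systems that are linear stage by stage are
familiar from nonexpansive grammars (see Baron and Kuich~\cite{BK}), and a
related distinction between linear and branching systems appears in the work
of Bassino et al.~\cite{BBFGMP} on scaling limits of permutation classes.

The whole proof, including the standard order theory, is in
Sections~\ref{sec-pwo}--\ref{sec-main}. The only result it quotes is Ramsey's
theorem: if the pairs from an infinite set are given two colours, then some
infinite subset has all its pairs of one colour. Section~\ref{sec-further}
gives an extension.

\section{Partial Well-Order}\label{sec-pwo}

We first show that a subclass of $\Sep$ is determined by its short members.
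Call an infinite sequence $\pi_1,\pi_2,\dots$ of separable permutations
\emph{bad} if $\pi_i\not\le\pi_j$ whenever $i<j$. The following result is well
known; see Atkinson, Murphy, and Ru\v{s}kuc~\cite{AMR}. For completeness we
prove it by the argument of Nash-Williams~\cite{NW}.

\begin{proposition}\label{prop-pwo}
The class $\Sep$ is partially well-ordered, that is, there is no bad sequence.
\end{proposition}

\begin{proof}
If there is one, choose $\pi_1,\pi_2,\dots$ in turn, taking $\pi_i$ as short
as possible such that $\pi_1,\dots,\pi_i$ begins a bad sequence. The resulting
sequence is bad, so none of its terms is $1$. Write each $\pi_i$ as
$\sigma_i\oplus\tau_i$ or $\sigma_i\ominus\tau_i$, and call $\sigma_i$ and
$\tau_i$ its parts.

Infinitely many indices use the same operation, and any two of them, $i<j$,
satisfy $\sigma_i\not\le\sigma_j$ or $\tau_i\not\le\tau_j$. By Ramsey's
theorem there are indices $n_1<n_2<\cdots$ for which the same alternative
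always holds. This gives a bad sequence $\rho_1,\rho_2,\dots$ in which
$\rho_j$ is a part of $\pi_{n_j}$. Then
\[
\pi_1,\dots,\pi_{n_1-1},\rho_1,\rho_2,\dots
\]
is also bad, since $\pi_i\le\rho_j$ with $i<n_1$ would imply
$\pi_i\le\pi_{n_j}$. As $\rho_1$ is shorter than $\pi_{n_1}$, this contradicts
the choice of $\pi_{n_1}$.
\end{proof}

\begin{corollary}\label{cor-short}
Let $\C$ be a subclass of $\Sep$. For all sufficiently large $k$, a separable
permutation lies in $\C$ if and only if all its patterns of length at most $k$
do.
\end{corollary}

\begin{proof}
The minimal members of $\Sep\setminus\C$ are pairwise incomparable, so by
Proposition~\ref{prop-pwo} there are finitely many. Any $k$ that bounds their
lengths will do.
\end{proof}

\section{Types}\label{sec-types}

Fix $k\ge2$. The \emph{type} of a separable permutation is the set of its
patterns of length at most $k$. There are finitely many types, each contains
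$1$, and only the permutation $1$ has type $\{1\}$. By~(a), if $\sigma$ and
$\tau$ have types $A$ and $B$, then $\sigma\oplus\tau$ has type
\[
A\oplus B:=A\cup B\cup
\{\alpha\oplus\beta:\alpha\in A,\ \beta\in B,\ |\alpha|+|\beta|\le k\}.
\]
We define $A\ominus B$ in the same way. Note that $A$ and $B$ are subsets of
both $A\oplus B$ and $A\ominus B$.

Let $f_T$ be the generating function of the separable permutations of type
$T$. Let $u_T$ count those which are sum indecomposable, and $v_T$ those which
are skew indecomposable. For $T=\{1\}$ all three series equal $x$.

\begin{proposition}\label{prop-system}
For every type $T\ne\{1\}$ we have $f_T=u_T+v_T$ and
\begin{equation}\label{eq-system}
u_T=\sum_{A\ominus B=T}v_Af_B,
\qquad
v_T=\sum_{A\oplus B=T}u_Af_B,
\end{equation}
where the sums are over ordered pairs of types.
\end{proposition}

\begin{proof}
By~(b), $u_T$ counts the skew decomposable permutations of type $T$ and $v_T$
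counts the sum decomposable ones, so $f_T=u_T+v_T$. Sorting the unique
expressions in~(b) by the types of their two parts gives~\eqref{eq-system}.
\end{proof}

Once the series for the proper subsets of $T$ are known, the only nonlinear
terms in~\eqref{eq-system} are those with $A=B=T$. The next result is the key
to the proof. It says that if one equation has such a term, then the
right-hand side of the other involves only smaller types.

\begin{proposition}\label{prop-key}
Suppose that each of $\Av(132)$, $\Av(213)$, $\Av(231)$, and $\Av(312)$ has a
member of length at most $k$ outside the type $T$. If $T\oplus T=T$, then any
types $A$ and $B$ with $A\ominus B=T$ are proper subsets of $T$. The same
holds with $\oplus$ and $\ominus$ interchanged.
\end{proposition}

\begin{proof}
Suppose that $T\oplus T=T=A\ominus T$. Since $1\in A$, the set $T$ is closed
under forming $\alpha\oplus\beta$ and $1\ominus\alpha$, as long as the result
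has length at most $k$. It also contains $1$. By Proposition~\ref{prop-231}
and induction on length, $T$ contains every member of $\Av(231)$ of length at
most $k$, contrary to hypothesis. The other three cases to be excluded,
\[
T\oplus T=T=T\ominus B,\qquad
T\ominus T=T=A\oplus T,\qquad
T\ominus T=T=T\oplus B,
\]
are the inverse, complement, and reverse of this one. They lead in the same
way to $\Av(312)$, $\Av(213)$, and $\Av(132)$, respectively.
\end{proof}

\section{Proof of the Main Result}\label{sec-main}

\begin{theorem}[Albert, Atkinson, and Vatter~\cite{AAV}]\label{thm-main}
Let $\C$ be a class of separable permutations, and suppose that none of
$\Av(132)$, $\Av(213)$, $\Av(231)$, and $\Av(312)$ is a subclass of $\C$. Then
the generating function of $\C$ is rational.
\end{theorem}

\begin{proof}
Choose $k\ge2$ so large that Corollary~\ref{cor-short} applies and each of the
four classes has a member of length at most $k$ outside $\C$. The generating
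function of $\C$ is then the sum of $f_T$ over the finitely many types
$T\subseteq\C$, and Proposition~\ref{prop-key} applies to all these types. We
prove by induction on $|T|$ that $u_T$, $v_T$, and $f_T$ are rational for each
of them. This is clear for $T=\{1\}$, so let $T\ne\{1\}$.

We claim that every product in~\eqref{eq-system} has a rational factor. By
induction, every factor whose subscript differs from $T$ is rational. This
leaves the products $u_Tf_T$ and $v_Tf_T$. If $u_Tf_T$ occurs, then
$T\oplus T=T$. By Proposition~\ref{prop-key}, the sum for $u_T$ then involves
only proper subsets of $T$, so $u_T$ is rational. In the same way, if $v_Tf_T$
occurs, then $v_T$ is rational. This proves the claim.

Each product is therefore either rational, or equal to one of $u_T$, $v_T$,
and $f_T=u_T+v_T$ times a rational series with constant term zero.
So~\eqref{eq-system} takes the form
\[
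\begin{pmatrix}u_T\\ v_T\end{pmatrix}
=M\begin{pmatrix}u_T\\ v_T\end{pmatrix}+\mathbf{c},
\]
where the entries of $M$ and $\mathbf{c}$ are rational power series and $M$
vanishes at $x=0$. The determinant of $I-M$ has constant term $1$, so $I-M$ is
invertible over $\mathbb{Q}(x)$. Hence $u_T$, $v_T$, and their sum $f_T$ are
rational.
\end{proof}

\section{An Extension and Open Problems}\label{sec-further}

The same induction works beyond $\Sep$. The \emph{inflation}
$\sigma[\alpha_1,\dots,\alpha_m]$ of a permutation $\sigma$ of length $m$ is
obtained by replacing its $i$th entry, for each $i$, by a \emph{block} of
entries that are consecutive in position and value and ordered like
$\alpha_i$. A permutation of length $m$ is \emph{simple} if all its blocks
have length $1$ or $m$. We use two results of Albert and Atkinson~\cite{AA}.
\begin{itemize}
\item[(i)] If a class has finitely many simple members, then there are
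finitely many minimal permutations outside it.
\item[(ii)] The permutations other than $1$ that are neither sum nor skew
decomposable are exactly the inflations of simple permutations of length at
least $4$, and each is such an inflation in just one way.
\end{itemize}

\begin{theorem}\label{thm-simple}
A class $\C$ with finitely many simple permutations is strongly rational if
and only if it contains none of $\Av(132)$, $\Av(213)$, $\Av(231)$, and
$\Av(312)$.
\end{theorem}

\begin{proof}
The condition is necessary because the Catalan generating function is not
rational. The hypotheses pass to subclasses, so for sufficiency we need only
enumerate $\C$ itself. Define types and the series $f_T,u_T,v_T$ using all
permutations; the proof of Proposition~\ref{prop-key} is unaffected. Choose
$k$ as before, with~(i) in place of Corollary~\ref{cor-short}, and again use
induction on $|T|$ for types $T\subseteq\C$.

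A pattern of an inflation is assembled from patterns of its blocks. Thus the
type of $\sigma[\alpha_1,\dots,\alpha_m]$ depends only on $\sigma$ and the
types $A_i$ of the $\alpha_i$, and we denote it by $\sigma[A_1,\dots,A_m]$.
For $T\ne\{1\}$, (ii) gives $f_T=p+q+r$, $u_T=q+r$, and $v_T=p+r$, where
\[
p=\sum_{A\oplus B=T}u_Af_B,\qquad
q=\sum_{A\ominus B=T}v_Af_B,\qquad
r=\sum_{\sigma[A_1,\dots,A_m]=T}f_{A_1}\cdots f_{A_m}.
\]
In the last sum $\sigma$ is simple of length $m\ge4$. Every such $\sigma$ lies
in $\C$, so the sum is finite.

Suppose that $A_i=T$ in some term of $r$. For each $j\ne i$, blocks $i$ and
$j$ together form a sum or a skew sum. Its type contains $A_i$ and is
contained in $T$, so it equals $T$. Both operations occur as $j$ varies, since
otherwise $\sigma$ would be sum or skew decomposable.
Proposition~\ref{prop-key} now gives $T\oplus T\ne T$ and $T\ominus T\ne T$,
and consequently $A_j\ne T$ for all $j\ne i$.

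It follows that if $T\oplus T=T$, then $r$ involves only smaller types. So
does $q$, by Proposition~\ref{prop-key}, and hence $u_T$ is rational. Likewise
$v_T$ is rational if $T\ominus T=T$. In all cases, then, every product in the
three sums has at most one factor not yet known to be rational. As in
Theorem~\ref{thm-main}, we obtain a linear system for $p,q,r$ over
$\mathbb{Q}(x)$ whose determinant has constant term $1$, which completes the
induction.
\end{proof}

Albert, Atkinson, and Vatter~\cite{AAV} asked whether a subclass of $\Sep$
that does contain $\Av(231)$ can have a rational generating function. Our
method does not decide this, because nonrational series $f_T$ might have a
rational sum. One may also ask how far the finiteness hypothesis in
Theorem~\ref{thm-simple} can be relaxed. Does the theorem hold whenever the
simple permutations of $\C$ lie in a geometric grid class? Such classes have
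algebraic generating functions~\cite{ARV}.

\begin{thebibliography}{99}

\bibitem{AA}
\textsc{Albert, M.~H., and Atkinson, M.~D.}
Simple permutations and pattern restricted permutations.
\emph{Discrete Math. 300} (2005), 1--15.

\bibitem{AAV}
\textsc{Albert, M.~H., Atkinson, M.~D., and Vatter, V.}
Subclasses of the separable permutations.
\emph{Bull. Lond. Math. Soc. 43} (2011), 859--870. arXiv:1007.1014.

\bibitem{ARV}
\textsc{Albert, M.~H., Ru\v{s}kuc, N., and Vatter, V.}
Inflations of geometric grid classes of permutations.
\emph{Israel J. Math. 205} (2015), 73--108. arXiv:1202.1833.

\bibitem{AMR}
\textsc{Atkinson, M.~D., Murphy, M.~M., and Ru\v{s}kuc, N.}
Partially well-ordered closed sets of permutations.
\emph{Order 19} (2002), 101--113.

\bibitem{AN}
\textsc{Avis, D., and Newborn, M.}
On pop-stacks in series.
\emph{Utilitas Math. 19} (1981), 129--140.

\bibitem{BK}
\textsc{Baron, G., and Kuich, W.}
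The characterization of nonexpansive grammars by rational power series.
\emph{Inform. and Control 48} (1981), 109--118.

\bibitem{BBFGMP}
\textsc{Bassino, F., Bouvel, M., F\'eray, V., Gerin, L., Maazoun, M., and
Pierrot, A.}
Scaling limits of permutation classes with a finite specification: a
dichotomy. arXiv:1903.07522.

\bibitem{BBL}
\textsc{Bose, P., Buss, J.~F., and Lubiw, A.}
Pattern matching for permutations.
\emph{Inform. Process. Lett. 65} (1998), 277--283.

\bibitem{BHV}
\textsc{Brignall, R., Huczynska, S., and Vatter, V.}
Simple permutations and algebraic generating functions.
\emph{J. Combin. Theory Ser. A 115} (2008), 423--441. arXiv:math/0608391.

\bibitem{Knuth}
\textsc{Knuth, D.~E.}
\emph{The Art of Computer Programming. Vol.~1: Fundamental Algorithms}.
Addison-Wesley, Reading, Mass., 1968.

\bibitem{NW}
\textsc{Nash-Williams, C.~St.~J.~A.}
On well-quasi-ordering finite trees.
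\emph{Proc. Cambridge Philos. Soc. 59} (1963), 833--835.

\end{thebibliography}

\end{document}
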